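\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Domain splitting without overlap]{A non-iterative domain decomposition time integrator for wave equations without overlap and without CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a domain decomposition time integrator for acoustic, elastic, and electromagnetic waves that needs neither iterations nor overlapping subdomains. A time step consists of one Dirichlet solve per subdomain, one exchange of interface data, and an explicit prediction of the next interface values. We prove that the scheme conserves a discrete energy and converges with order two in time and with optimal order in space. No condition ties the time step to the mesh or to the subdomains. The constants are the same for every partition of a shape-regular mesh, including partitions with cross points, and they contain no logarithmic factors. The coefficients may be discontinuous, and their contrast matters only in a thin layer around the interface. Extrapolation of independent runs yields every even order in time under the same type of stability condition.
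\end{abstract}

\maketitle

\section{Introduction}

Finite element simulations of waves often use meshes that are much finer than the wavelength, because they have to resolve geometry, singularities, or material structure. On such meshes the time scale of the solution and the smallest element have little to do with each other.

Explicit time integrators cannot profit from this, since their CFL condition is dictated by the smallest element and the largest wave speed. Implicit integrators allow us to choose the time step by accuracy alone, but every step requires the solution of a linear system on the whole domain. One would like to keep the large steps and to replace the global system by a single solve on each of many subdomains.

We study this problem for the wave equation
\begin{equation}\label{eq:wave}
 \int_\Omega \varrho\,\partial_t^2u\cdot v+\int_\Omega \alpha\,\mathcal Du\cdot\mathcal Dv=\langle f,v\rangle
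 \qquad\text{for all } v\in V,\quad t\in[0,T],
\end{equation}
with given $u(0)$ and $\partial_tu(0)$, on a bounded Lipschitz polytope $\Omega\subset\R^m$, $m\in\{2,3\}$. The coefficients $\varrho$ and $\alpha$ are measurable, symmetric, bounded, and uniformly positive definite. We treat three cases:
\begin{itemize}
\item[(A)] acoustics, with $V=H^1_0(\Omega)$ and $\mathcal D=\nabla$;
\item[(E)] elasticity, with $V=H^1_0(\Omega)^m$ and $\mathcal D$ the symmetric gradient;
\item[(M)] Maxwell's equations, with $m=3$, $V=H_0(\curl,\Omega)$, and $\mathcal D=\curl$.
\end{itemize}

Most domain decomposition methods iterate, either within a time step \cite{TW05} or over a time window \cite{GHN03}. Non-iterative methods guess the missing boundary data of the subdomains and must then keep the error of this guess under control.

One way to do so is to let the subdomains overlap, as in the domain splitting method of Blum, Lisky, and Rannacher \cite{BLR92} for parabolic problems. Buchholz and Hochbruck \cite{BH25}, whose paper is our starting point, carried this method over to the acoustic wave equation with mass-lumped linear elements. They predict by a leapfrog step and prove an error bound of order $h+\tau^2$, where $h$ is the mesh width and $\tau$ the time step. Their proof requires a CFL condition and an overlap of width at least of order $\max\{\tau,h\}\log(1/\tau)$. Buchholz and Maier \cite{BM26} removed the CFL condition by solving additional implicit problems on strips around the interfaces, and they allow variable coefficients and elements of any degree. As in the localized time stepping of Gallistl and Maier \cite{GM23}, the localization error decays exponentially with the overlap, which therefore has to be chosen according to the desired accuracy.

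Methods without overlap exchange only interface data, but have been harder to stabilize. Dawson and Dupont \cite{DD92,DD94} compute an explicit interface flux by averaging over a strip, in simple geometries and with a step size limited by the width of the strip. Schemes that add an implicit correction on the interface were studied on rectangular grids in \cite{ZS02,Vab11}. They can be unconditionally stable, but the error bounds known to us deteriorate when the mesh is refined at a fixed time step.

In this paper we show that neither overlap nor a CFL condition is needed. We predict the interface values by cubic extrapolation in time and add a smoothed version of the flux mismatch left by the last subdomain solves. The smoothing is an explicit formula that acts only on the interface, over a distance of order $\tau$. The resulting scheme conserves a positive discrete energy and has an error of order $\tau^2+h^k$ for elements of degree $k$, uniformly over all partitions. To our knowledge, this is the first method with one solve per subdomain and step, and without overlap, for which stability and optimal convergence are proved with no coupling between $\tau$, the mesh, and the partition. We also obtain every even order in time.

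In contrast to \cite{BH25,BM26}, we do not need the prediction error to be small compared with the error of a global implicit scheme. Instead we show that the method is \emph{exactly} a leapfrog scheme for an enlarged system, whose CFL condition holds automatically.

Several ingredients come from elsewhere. A time-reversible extrapolation that replaces an inner iteration is used in molecular dynamics \cite{Nik08}. The positivity behind our energy is that of overdamped quadratic pencils \cite{Duf55}. The smoothing is a localized BPX preconditioner \cite{BPX90} on auxiliary Cartesian grids \cite{Xu96,GWX16}, combined in case (M) with the construction of Hiptmair and Xu \cite{HX07}. Restrictions of such preconditioners to an interface appear in \cite{TCK91,DCL23}. We prove the version we need, since it must be local and uniform in the time step.

Section~\ref{sec:notation} fixes the discretization. We present the scheme in Section~\ref{sec:scheme} and state the results in Section~\ref{sec:main}. Section~\ref{sec:energy} constructs the conserved energy, and Section~\ref{sec:prediction} analyzes the smoothing. The error bounds are proved in Section~\ref{sec:error}, where we also discuss the limitations of the method. Three technical estimates are collected in the appendix.

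\section{Discretization and notation}\label{sec:notation}

\subsection{Discretization in space}
We consider a shape-regular, matching simplicial mesh of $\Omega$, which need not be quasi-uniform. The diameter of a (closed) element $K$ is $h_K$. In cases (A) and (E), $V_h\subset V$ is the Lagrange space of degree $k\ge1$ with nodes $x_j$. We denote by $h_j$ the largest diameter of an element containing $x_j$. By shape regularity, $h_j$ is comparable to $h_K$ whenever $x_j\in K$. In case (M), $V_h$ is the lowest-order N\'ed\'elec space, whose degrees of freedom are the tangential integrals over the edges $e$, of length $h_e$. We identify functions in $V_h$ with their coefficient vectors.

The elements are partitioned in an arbitrary way into $N$ sets, whose unions are the closed subdomains $\Omega_1,\dots,\Omega_N$. Nothing is assumed about their shape, size, or connectivity. The interface is $\Gamma=\bigcup_{i\ne j}\Omega_i\cap\Omega_j$. A degree of freedom is an \emph{interface} degree of freedom if its node or edge belongs to at least two subdomains, and \emph{interior} otherwise. The matrix $R$ restricts a vector to the $n_\Gamma\ge1$ interface degrees of freedom. Thus $\ran R^\top$ consists of the vectors whose interior entries vanish.

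\subsection{Norms and bilinear forms}
The norm of $L^2$ is $\norm{\cdot}$, and we set
\[
 (u,v)_H=\int_\Omega\varrho\,u\cdot v,\qquad a(u,v)=\int_\Omega\alpha\,\mathcal Du\cdot\mathcal Dv,\qquad \norm{v}_V^2=\norm{v}_H^2+a(v,v).
\]
Here $H$ is $L^2$ with the first inner product. Let $\Pi$ be the $V$-orthogonal projection onto $V_h$. We write $M$ and $L$ for the matrices of $(\cdot,\cdot)_H$ and $a$ on $V_h$, and $F(t)$ for the load vector. No mass lumping is used. For symmetric matrices, $Y\le Z$ means that $Z-Y$ is positive semidefinite, and $\norm{v}_Z^2=v^\top Zv$ if $Z\ge0$. We use $\lesssim$ and $\simeq$ for one-sided and two-sided bounds up to constants, whose dependencies are stated in each section.

\subsection{Classical time integration}
Let $t_n=n\tau$, $T=n_T\tau$, and $F^n=F(t_n)$. We write
\[
 \delta^2u^n=u^{n+1}-2u^n+u^{n-1},\qquad \delta^4=\delta^2\delta^2,\qquad \partial_\tau^2=\tau^{-2}\delta^2,\qquad \partial_\tau^4=\tau^{-4}\delta^4 .
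\]
The Newmark scheme with parameter $\theta>0$ is
\begin{equation}\label{eq:newmark}
 A\,\delta^2u^n+\tau^2Lu^n=\tau^2F^n,\qquad A=M+\eps^2L,\qquad \eps=\sqrt\theta\,\tau .
\end{equation}
The Schur complement of $A$ on the interface is characterized by
\begin{equation}\label{eq:schur}
 S^{-1}=RA^{-1}R^\top,\qquad \norm{\phi}_S=\min\{\norm{v}_A: Rv=\phi\}.
\end{equation}
It appears only in the analysis.

\section{Domain splitting without overlap}\label{sec:scheme}

The scheme computes approximations $u^n\in V_h$ and interface values $\phi^n=Ru^n$. The interface values are always known one step in advance.

\subsection{Newmark step on subdomains}
Given $u^{n-1}$, $u^n$, and $\phi^{n+1}$, we determine $u^{n+1}$ from
\begin{equation}\label{eq:solve}
 Ru^{n+1}=\phi^{n+1},\qquad r^n:=\tau^2F^n-A\,\delta^2u^n-\tau^2Lu^n\in\ran R^\top .
\end{equation}
These are $N$ independent Dirichlet problems, one on each $\Omega_i$, with fixed symmetric positive definite matrices. The interface residual $Rr^n$ is the mismatch of the discrete fluxes. It is a sum of contributions that the subdomains compute from their own element matrices.

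\subsection{Prediction}
With a symmetric positive definite \emph{prediction matrix} $Q\in\R^{n_\Gamma\times n_\Gamma}$ we set
\begin{equation}\label{eq:predict}
 \phi^{n+2}=4\phi^{n+1}-6\phi^n+4\phi^{n-1}-\phi^{n-2}+QRr^n .
\end{equation}
Together, \eqref{eq:solve} and \eqref{eq:predict} are equivalent to $Ru^{n+1}=\phi^{n+1}$ and
\begin{equation}\label{eq:scheme}
 A\,\delta^2u^n+\tau^2Lu^n+R^\top Q^{-1}\delta^4\phi^n=\tau^2F^n .
\end{equation}

\subsection{The prediction matrix}
We take for $Q$ a multiple of $RPR^\top$, where $P$ depends only on $\Omega$, the finite element space, and $\eps$. For $\ell\ge0$ let $\eps_\ell=2^{-\ell}\eps$. Let $\mathcal B_\ell$ be the set of those tensor-product quadratic B-splines on the grid $\eps_\ell\mathbb Z^m$ whose support lies in $\overline\Omega$. The B-splines of a full grid are normalized to sum to one. In case (A) we define $d_j=h_j^m+\eps^2h_j^{m-2}$ and
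\begin{equation}\label{eq:P}
 P_{ij}=\frac{\delta_{ij}}{d_j}+\sum_{\ell:\ \eps_\ell\ge\max\{h_i,h_j\}}4^{-\ell}\eps_\ell^{-m}\sum_{\beta\in\mathcal B_\ell}\beta(x_i)\beta(x_j).
\end{equation}
In case (E) this matrix is applied to each component. In case (M) let $P_1$ be the matrix \eqref{eq:P} for linear elements, and put $d_e=h_e+\eps^2h_e^{-1}$ and
\begin{equation}\label{eq:Pcurl}
 P=\diag(d_e^{-1})+\Theta(P_1\otimes I_3)\Theta^\top+\eps^2GP_1G^\top .
\end{equation}
Here $\Theta$ is the edge interpolation of continuous piecewise linear vector fields, and $G$ is the matrix of the gradient on linear elements.

A product with $RPR^\top$ involves only interface nodes, or interface edges and their endpoints. In the factored form \eqref{eq:P} it costs $O(1+\log^+(\eps/h_j))$ operations per interface node. It couples only nodes whose coordinates differ by less than $3\eps$.

\subsection{Full algorithm}
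Let $q_j\in V_h$ approximate $\partial_t^ju(0)$ for $j=0,1,2$. The second derivative is given by the differential equation.

\begin{algorithm}\label{alg}\normalfont
Put $q(t)=q_0+tq_1+\frac12t^2q_2$. Start with $u^n=q(t_n)$ for $n=0,1$ and $\phi^n=Rq(t_n)$ for $n=-1,\dots,2$. For $n=1,\dots,n_T-1$:
\begin{enumerate}
\item Every subdomain solves its Dirichlet problem \eqref{eq:solve}.
\item Every subdomain sends its contribution to $Rr^n$ to the subdomains within the range of $Q$.
\item Every subdomain evaluates \eqref{eq:predict} on its own part of the interface.
\end{enumerate}
\end{algorithm}

\section{Main result}\label{sec:main}

The analysis rests on the single condition
\begin{equation}\label{eq:cond}
 \frac8\theta\,S^{-1}\le Q\le2S^{-1}.
\end{equation}
The following lemma shows that it can be met with one value of $\theta$ for all time steps, meshes, and partitions.

\begin{lemma}\label{lem:P}
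Let the eigenvalues of $\varrho$ and $\alpha$ lie in $[\Lambda^{-1},\Lambda]$ on all elements whose distance from $\Gamma$ is less than $\eps$. In case {\rm(M)} assume $\eps\le1$. Then
\[
 c_1S^{-1}\le RPR^\top\le c_2S^{-1},
\]
where $c_1,c_2>0$ depend only on $\Omega$, $k$, $\Lambda$, and the shape regularity of the mesh.
\end{lemma}

In particular, $c_1$ and $c_2$ are independent of $\theta$ and $\tau$, of the element sizes, and of the partition. Hence \eqref{eq:cond} holds for
\begin{equation}\label{eq:choice}
 Q=\frac2{c_2}RPR^\top\qquad\text{and any}\qquad\theta\ge\frac{4c_2}{c_1}.
\end{equation}
We measure a discrete solution by
\begin{equation}\label{eq:tnorm}
 \tnorm{u}_n^2=\Bigl\lVert\frac{u^{n+1}-u^n}\tau\Bigr\rVert_M^2+\sum_{j=n}^{n+1}\Bigl(\norm{u^j}_L^2+\tau^{-2}\norm{\delta^2\phi^j}_S^2\Bigr).
\end{equation}

\begin{theorem}[Stability and convergence]\label{thm:main}
Let \eqref{eq:cond} hold, for instance by the choice \eqref{eq:choice}.
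\begin{enumerate}
\item[a)] There is a quadratic energy $E^{n+1/2}$, equivalent to $\tnorm{u}_n^2$ with constants depending only on $\theta$, which for $f=0$ is exactly conserved by \eqref{eq:scheme}, for arbitrary starting values.
\item[b)] Let the solution of \eqref{eq:wave} satisfy $u\in C^4([0,T];H)\cap C^3([0,T];V)$, and put
\[
 \eta_h=\norm{u-\Pi u}_{C^2([0,T];V)}+\sum_{j=0}^2\norm{q_j-\partial_t^ju(0)}_V .
\]
Then Algorithm~\ref{alg} satisfies, for $1\le n\le n_T$,
\begin{multline*}
 \norm{u^n-u(t_n)}_V+\Bigl\lVert\frac{u^n-u^{n-1}}\tau-\partial_tu(t_{n-1/2})\Bigr\rVert_H\\
 \le c\,\tau^2\bigl(\norm{u}_{C^4([0,T];H)}+\norm{u}_{C^3([0,T];V)}\bigr)+c\,\eta_h ,
\end{multline*}
where $c$ depends only on $\theta$ and $T$.
\end{enumerate}
\end{theorem}

No spatial smoothness beyond $V$ enters the temporal part of this bound. If $u\in C^2([0,T];H^{k+1})$ and the $q_j$ are interpolants, then $\eta_h=O(h^k)$ in cases (A) and (E), with $h=\max_Kh_K$. Likewise, $\eta_h=O(h)$ for smooth solutions in case (M).

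For higher orders we fix $p\ge1$ and strengthen \eqref{eq:cond} to
\begin{equation}\label{eq:condp}
 \frac{8p^2}\theta\,S^{-1}\le Q\le2S^{-1}.
\end{equation}
This holds for the matrix $Q$ in \eqref{eq:choice} if $\theta\ge4p^2c_2/c_1$. For $j=1,\dots,p$ let $u_j^n$ be computed by \eqref{eq:scheme} with step size $\tau/j$ and zero starting values. All $p$ runs use the \emph{same} $\theta$ and the \emph{same} $Q$. With $\omega_j=\prod_{l\in\{1,\dots,p\}\setminus\{j\}}j^2/(j^2-l^2)$ we define
\[
 \widehat u^n=\sum_{j=1}^p\omega_j\,u_j^{jn},\qquad
 \widehat v^n=\sum_{j=1}^p\omega_j\,\frac{u_j^{jn+1}-u_j^{jn-1}}{2\tau/j}.
\]

\begin{theorem}[Every even order]\label{thm:high}
Let \eqref{eq:condp} hold. Then each of the $p$ runs is stable in the sense of Theorem~\ref{thm:main}\,a). If $u\in C^{5p}([0,T];V)$ and $\partial_t^iu(0)=0$ for $0\le i\le5p$, then for $1\le n<n_T$
\[
 \norm{\widehat u^n-u(t_n)}_V+\norm{\widehat v^n-\partial_tu(t_n)}_H
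 \le c\,\tau^{2p}\norm{u}_{C^{5p}([0,T];V)}+c\,\norm{u-\Pi u}_{C^2([0,T];V)},
\]
where $c$ depends only on $\theta$, $p$, and $T$.
\end{theorem}

General initial data are reduced to this case by subtracting from $u$ its Taylor polynomial of degree $5p$ at $t=0$. This polynomial is determined by the data, and subtracting it changes only the load $f$.

\section{Discrete energy}\label{sec:energy}

In this section \eqref{eq:cond} holds, and hidden constants depend only on $\theta$. Note that \eqref{eq:cond} implies $\theta\ge4$. We put
\[
 \mu=\frac4\theta,\qquad B=R^\top Q^{-1}R,\qquad W=A-\mu^{-1}\tau^2L-\mu B .
\]
We have $\tau^2L\le A/\theta$, and $R^\top SR\le A$ by \eqref{eq:schur}. Hence
\begin{equation}\label{eq:W}
 B\le\frac\theta8A\qquad\text{and}\qquad\frac14A\le W\le A .
\end{equation}

\subsection{An equivalent leapfrog scheme}
Let $X=V_h\times\R^{n_\Gamma}$. With $U=(v,\psi)\in X$ we associate $w,z\in V_h$, which depend linearly on $U$, by
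\begin{equation}\label{eq:wz}
 Rw=\psi,\qquad Aw+\tau^2Lv\in\ran R^\top,\qquad z=v+\mu^{-1}w .
\end{equation}
The first two conditions are uniquely solvable Dirichlet problems. Marking the quantities that belong to $U'$ by a prime, we define the symmetric forms
\[
 \fm(U,U')=v^\top Wv'+\mu\,z^\top Bz',\qquad
 \fk(U,U')=\tau^2z^\top Lz'+\mu^{-1}w^\top Ww' ,
\]
and we abbreviate $\fm[U]=\fm(U,U)$ and $\fk[U]=\fk(U,U)$. By \eqref{eq:W} both forms are positive semidefinite. Moreover $\fm$ is definite, since $\fm[U]=0$ gives $v=0$ and $0=Rz=\psi/\mu$.

\begin{lemma}\label{lem:identity}
Let $U=(v,\psi)$ and $Y=(y,\chi)$ in $X$ and a vector $b$ satisfy
\begin{equation}\label{eq:Y}
 Ry=\psi,\qquad Ay+\tau^2Lv+R^\top Q^{-1}\chi=b .
\end{equation}
Then $\fm(Y,U')+\fk(U,U')=b^\top z'$ for all $U'\in X$.
\end{lemma}

\begin{proof}
The vector $z$ associated with $Y$ has the interface values $Ry+\chi/\mu$. Therefore
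\begin{align*}
 \fm(Y,U')&=y^\top Wv'+\mu\,y^\top Bz'+(R^\top Q^{-1}\chi)^\top z'\\
 &=b^\top z'-\tau^2v^\top Lz'+y^\top\bigl(Wv'+(\mu B-A)z'\bigr)\\
 &=b^\top z'-\tau^2v^\top Lz'-\mu^{-1}y^\top\bigl(Ww'+\tau^2Lz'\bigr).
\end{align*}
In the last step we used $\mu B-A=-W-\mu^{-1}\tau^2L$ and $z'-v'=w'/\mu$. By \eqref{eq:wz},
\[
 Ww'+\tau^2Lz'=Aw'+\tau^2Lv'-\mu Bw'\in\ran R^\top .
\]
Since $Ry=Rw$, we may thus replace $y$ by $w$. This turns the last two terms into $-\tau^2z^\top Lz'-\mu^{-1}w^\top Ww'=-\fk(U,U')$.
\end{proof}

For a solution of \eqref{eq:scheme} we put $U^n=(u^n,\delta^2\phi^n)$. Then \eqref{eq:Y} holds with $U=U^n$, $Y=\delta^2U^n$, and $b=\tau^2F^n$, so that
\begin{equation}\label{eq:leapfrog}
 \fm(\delta^2U^n,U')+\fk(U^n,U')=\tau^2(F^n)^\top z'\qquad\text{for all }U'\in X .
\end{equation}
This is a leapfrog scheme, and its CFL condition is $\fk<4\fm$. The next lemma shows that it always holds.

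\begin{lemma}\label{lem:forms}
For all $U=(v,\psi)\in X$ we have $\fk[U]\le2\fm[U]$. Moreover,
\[
 \fm[U]\simeq\norm{v}_A^2+\norm{\psi}_S^2,\qquad
 \fk[U]\simeq\tau^2\norm{v}_L^2+\norm{\psi}_S^2,\qquad
 \norm{z}_A^2\lesssim\fm[U].
\]
\end{lemma}

\begin{proof}
Suppose that $\fk(U,\cdot)=\lambda\fm(U,\cdot)$ with $U\ne0$ and $\lambda>2$. The pair $Y=(w,-QR(Aw+\tau^2Lv))$ satisfies \eqref{eq:Y} with $b=0$. Lemma~\ref{lem:identity} gives $Y=-\lambda U$. Inserting this into \eqref{eq:Y} we find $\psi=-\lambda Rv$, hence $v\ne0$, and
\[
 A_\lambda v=\lambda Bv,\qquad\text{where}\quad A_\lambda=A-\lambda^{-1}\tau^2L .
\]
The matrix $A_\lambda$ is positive definite, and $A_\lambda\le A$. Since $A_\lambda v\in\ran R^\top$, the vector $v$ minimizes $\norm{\cdot}_{A_\lambda}$ among all vectors with the same interface values. By \eqref{eq:schur} and \eqref{eq:cond},
\[
 0<\norm{v}_{A_\lambda}^2=\lambda\norm{v}_B^2\qquad\text{and}\qquad
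 \norm{v}_{A_\lambda}^2\le\norm{Rv}_S^2\le2\norm{v}_B^2 .
\]
This contradicts $\lambda>2$ and proves the first claim.

Now let $U$ be arbitrary, and let $y$ be the minimizer in \eqref{eq:schur} for the interface values $\psi$. Then $R(w-y)=0$ and $Ay\in\ran R^\top$. Hence
\[
 \norm{w-y}_A^2=-\tau^2(w-y)^\top Lv\le\tau\norm{v}_L\norm{w-y}_A,
\]
and therefore
\begin{equation}\label{eq:wbound}
 \norm{\psi}_S\le\norm{w}_A\le\norm{\psi}_S+\tau\norm{v}_L .
\end{equation}
From \eqref{eq:W} and $\tau\norm{w}_L\le\norm{w}_A$ we get $\fk[U]\simeq\tau^2\norm{v}_L^2+\norm{w}_A^2$, and \eqref{eq:wbound} yields the equivalence for $\fk$. Similarly, $\fm[U]\simeq\norm{v}_A^2+\norm{Rv+\psi/\mu}_S^2$, and $\norm{Rv}_S\le\norm{v}_A$ yields the equivalence for $\fm$. The bound for $z$ follows from this and \eqref{eq:wbound}.
\end{proof}

\subsection{Stability}
We now apply the usual energy argument for the leapfrog scheme, cf.\ \cite{Jol03}. With $\dot U=(U^{n+1}-U^n)/\tau$ and $\bar U=(U^{n+1}+U^n)/2$ we define
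\[
 E^{n+1/2}=\fm[\dot U]+\tau^{-2}\fk(U^{n+1},U^n)=\fm[\dot U]-\tfrac14\fk[\dot U]+\tau^{-2}\fk[\bar U].
\]

\begin{lemma}\label{lem:stab}
Theorem~\ref{thm:main}\,a) holds for this energy. If $F^j=b^j+Lg^j$, then every solution of \eqref{eq:scheme} satisfies, for $n\ge1$,
\[
 \tnorm{u}_n\lesssim\tnorm{u}_0+\tau\sum_{j=1}^n\norm{b^j}_{A^{-1}}+\norm{g^1}_L+\sum_{j=1}^{n-1}\norm{g^{j+1}-g^j}_L .
\]
\end{lemma}

\begin{proof}
Write $\dot U=(\dot v,\dot\psi)$ and $\bar U=(\bar v,\bar\psi)$. Lemma~\ref{lem:forms} shows that
\[
 E^{n+1/2}\simeq\fm[\dot U]+\tau^{-2}\fk[\bar U]
 \simeq\norm{\dot v}_A^2+\norm{\bar v}_L^2+\norm{\dot\psi}_S^2+\tau^{-2}\norm{\bar\psi}_S^2 .
\]
This is equivalent to $\tnorm{u}_n^2$, because $\norm{\dot v}_A^2=\norm{\dot v}_M^2+\theta\norm{u^{n+1}-u^n}_L^2$. Let $z^n$ belong to $U^n$. Testing \eqref{eq:leapfrog} with $U^{n+1}-U^{n-1}$ gives
\begin{equation}\label{eq:balance}
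 E^{n+1/2}-E^{n-1/2}=(F^n)^\top(z^{n+1}-z^{n-1}),
\end{equation}
which proves Theorem~\ref{thm:main}\,a).

By Lemma~\ref{lem:forms} and the definition of $\fk$,
\[
 \tau^{-1}\norm{z^{j+1}-z^j}_A+\norm{z^{j+1}+z^j}_L\lesssim\tnorm{u}_j .
\]
We sum \eqref{eq:balance} over the steps. In the terms with $b^j$ we write $z^{j+1}-z^{j-1}=(z^{j+1}-z^j)+(z^j-z^{j-1})$. In the terms with $Lg^j$ we write $z^{j+1}-z^{j-1}=(z^{j+1}+z^j)-(z^j+z^{j-1})$ and sum by parts. If $\Sigma$ denotes the right-hand side of the assertion, this yields $\tnorm{u}_i^2\lesssim\Sigma\max_{j\le n}\tnorm{u}_j$ for all $i\le n$. Taking the maximum over $i$ proves the claim.
\end{proof}

\section{Bounds for the prediction matrix}\label{sec:prediction}

In this section we prove Lemma~\ref{lem:P}. Here and in the appendix, hidden constants depend only on $\Omega$, $k$, $\Lambda$, and the shape regularity. Let $A_0$ and $S_0$ be the matrices $A$ and $S$ for identity coefficients. We show that $P\simeq A_0^{-1}$ on all of $V_h$. By \eqref{eq:schur} this gives $RPR^\top\simeq S_0^{-1}$ for any interface, which is why the shape of the subdomains plays no role. We then show that $S_0\simeq S$.

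We use the standard identity for an invertible matrix $P=\sum_iT_iZ_iT_i^\top$ with symmetric positive definite $Z_i$, see \cite{TW05,Xu96},
\begin{equation}\label{eq:additive}
 \norm{v}_{P^{-1}}^2=\min\Bigl\{\sum_i\norm{v_i}_{Z_i^{-1}}^2:\ v=\sum_iT_iv_i\Bigr\}.
\end{equation}
We also write $\norm{v}_\eps^2=\norm{v}^2+\eps^2\norm{\nabla v}^2$.

\subsection{Lagrange elements}
Let $Y_\ell$ be the span of $\mathcal B_\ell$. These spaces are nested, because a B-spline is a combination of finer B-splines whose supports lie in its own. Their elements belong to $W^{2,\infty}(\R^m)$ and vanish outside $\Omega$. They satisfy $\norm{\sum c_\beta\beta}^2\simeq\eps_\ell^m\sum c_\beta^2$, see \cite{Sch07}. For a sequence $\mathbf s=(s_\ell)_{\ell\ge0}$ with $s_\ell\in Y_\ell$, we define a norm and a function $J\mathbf s\in V_h$ by
\[
 |\mathbf s|^2=\sum_{\ell\ge0}4^\ell\norm{s_\ell}^2,\qquad
 (J\mathbf s)(x_j)=\sum_{\ell:\ \eps_\ell\ge h_j}s_\ell(x_j).
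\]
In case (A), \eqref{eq:P} and \eqref{eq:additive} give
\begin{equation}\label{eq:Pnorm}
 \norm{v}_{P^{-1}}^2\simeq\inf\Bigl\{\sum_jd_jy_j^2+|\mathbf s|^2:\ v=y+J\mathbf s\Bigr\}.
\end{equation}
Lemmas~\ref{lem:spline} and~\ref{lem:pointwise} in the appendix provide the following facts. If $|\mathbf s|<\infty$, then $s=\sum_\ell s_\ell$ satisfies $\norm{s}_\eps\lesssim|\mathbf s|$, and there is a function $\Phi$ with $\norm{\Phi}\lesssim|\mathbf s|$ such that
\begin{equation}\label{eq:pointwise}
 |(J\mathbf s)(x_j)-s(x)|\le\min\{1,h_j/\eps\}\,\Phi(x)\qquad\text{for a.e. $x$ with }|x-x_j|\le h_j .
\end{equation}
This includes the nodes on $\partial\Omega$. Conversely, every $v\in H^1_0(\Omega)$ is the sum of a sequence with $|\mathbf s|\lesssim\norm{v}_\eps$.

\begin{lemma}\label{lem:lagrange}
In cases {\rm(A)} and {\rm(E)} we have $P\simeq A_0^{-1}$.
\end{lemma}

\begin{proof}
By Korn's inequality on $H^1_0(\Omega)^m$ it suffices to treat case (A), where $\norm{v}_{A_0}=\norm{v}_\eps$.

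Let $v=y+J\mathbf s$. The inverse inequality gives $\norm{y}_\eps^2\lesssim\sum_jd_jy_j^2$. For nodes $x_i,x_j\in K$ and a.e.\ $x\in K$, \eqref{eq:pointwise} shows that
\[
 |(J\mathbf s)(x_j)|\le|s(x)|+\Phi(x),\qquad
 \frac\eps{h_K}|(J\mathbf s)(x_i)-(J\mathbf s)(x_j)|\lesssim\Phi(x).
\]
Squaring, integrating over $K$, and summing over the elements, we obtain $\norm{J\mathbf s}_\eps\lesssim\norm{s}+\norm{\Phi}\lesssim|\mathbf s|$. By \eqref{eq:Pnorm}, $\norm{v}_\eps\lesssim\norm{v}_{P^{-1}}$.

Conversely, given $v\in V_h$, we choose $\mathbf s$ with sum $v$ and $|\mathbf s|\lesssim\norm{v}_\eps$, and we put $y=v-J\mathbf s$. For $x_j\in K$ we have $d_j\simeq|K|(1+\eps^2h_K^{-2})$ and, for a.e.\ $x\in K$,
\[
 |y_j|\le|v(x_j)-v(x)|+\min\{1,h_j/\eps\}\,\Phi(x).
\]
Since $v$ is a polynomial on $K$, integration over $K$ yields
\[
 d_jy_j^2\lesssim\norm{v}_{L^2(K)}^2+\eps^2\norm{\nabla v}_{L^2(K)}^2+\norm{\Phi}_{L^2(K)}^2 .
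\]
Summing over $j$ and using \eqref{eq:Pnorm} gives $\norm{v}_{P^{-1}}\lesssim\norm{v}_\eps$.
\end{proof}

\subsection{Edge elements}
Let $V_h^1\subset H_0^1(\Omega)$ be the space of linear elements, and regard $h$ as the function equal to $h_K$ on $K$. We use the discrete regular decomposition of Hiptmair and Pechstein \cite{HP20}, which holds on shape-regular meshes of Lipschitz polyhedra of any topology. It states that every $v\in V_h$ can be written as $v=y+\Theta\zeta+\nabla\varphi$ with $y\in V_h$, $\zeta\in(V_h^1)^3$, $\varphi\in V_h^1$, and
\begin{equation}\label{eq:HP}
 \norm{y}+\norm{\zeta}+\norm{\nabla\varphi}\lesssim\norm{v},\qquad
 \norm{h^{-1}y}+\norm{\nabla\zeta}\lesssim\norm{v}+\norm{\curl v}.
\end{equation}

\begin{lemma}\label{lem:edge}
In case {\rm(M)} with $\eps\le1$ we have $P\simeq A_0^{-1}$.
\end{lemma}

\begin{proof}
By scaling, $\sum_ed_ey_e^2\simeq\norm{(1+\eps/h)y}^2$ for $y\in V_h$. Hence \eqref{eq:Pcurl}, \eqref{eq:additive}, and Lemma~\ref{lem:lagrange} give
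\[
 \norm{v}_{P^{-1}}\simeq\inf\bigl\{\norm{(1+\eps/h)y}+\norm{\zeta}_\eps+\eps^{-1}\norm{\varphi}_\eps:\ v=y+\Theta\zeta+\nabla\varphi\bigr\}.
\]
The bound $\norm{v}_{A_0}\lesssim\norm{v}_{P^{-1}}$ follows from the inverse inequality for $y$, from $\norm{\Theta\zeta}\lesssim\norm{\zeta}$ and $\curl\Theta\zeta=\curl\zeta$, and from $\curl\nabla\varphi=0$.

For the converse we use \eqref{eq:HP}. As $\eps\le1$, it gives $\norm{(1+\eps/h)y}+\norm{\zeta}_\eps\lesssim\norm{v}_{A_0}$. It does not control $\eps^{-1}\norm{\varphi}$. However, Lemma~\ref{lem:gradient} in the appendix decomposes $\nabla\varphi$ once more and shows that $\norm{\nabla\varphi}_{P^{-1}}\lesssim\norm{\nabla\varphi}\lesssim\norm{v}$. Thus $\norm{v}_{P^{-1}}\lesssim\norm{v}_{A_0}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:P}}
It remains to show that $S\simeq S_0$. Let $\chi=\max\{0,1-\dist(\cdot,\Gamma)/\eps\}$. For $v\in V_h$ let $\Xi v\in V_h$ be the canonical interpolant of $\chi v$. Then $R\Xi v=Rv$, and $\Xi v$ vanishes on all elements at distance at least $\eps$ from $\Gamma$.

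On any element $K$, fix $x_K\in K$. Then $\Xi v-\chi(x_K)v$ is the interpolant of $(\chi-\chi(x_K))v$, and its $L^2(K)$ norm is $\lesssim\min\{1,h_K/\eps\}\norm{v}_{L^2(K)}$. By the inverse inequality,
\[
 \norm{\Xi v}_{L^2(K)}+\eps\norm{\mathcal D\,\Xi v}_{L^2(K)}\lesssim\norm{v}_{L^2(K)}+\eps\norm{\mathcal Dv}_{L^2(K)} .
\]
We sum the squares over the elements at distance less than $\eps$ from $\Gamma$, where the coefficients are comparable to the identity. This gives $\norm{\Xi v}_A\lesssim\norm{v}_{A_0}$ and $\norm{\Xi v}_{A_0}\lesssim\norm{v}_A$. The minimum property \eqref{eq:schur} now yields $S\simeq S_0$. \qed

\section{Global error}\label{sec:error}

In this section hidden constants depend only on $\theta$, $T$, and $p$. We put $\rho=u-\Pi u$, so that
\begin{equation}\label{eq:rho}
 a(\rho,y)=-(\rho,y)_H\qquad\text{for all }y\in V_h .
\end{equation}
The difference quotients below reach slightly beyond $[0,T]$. We therefore extend $u$ by a higher-order reflection in time, which commutes with $\Pi$ and is bounded in all norms that occur. Equation \eqref{eq:wave} is used only on $[0,T]$. From $M\le A$, \eqref{eq:W}, and $\tau\le T$ we have, for $y\in V_h$,
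\begin{equation}\label{eq:dual}
 \norm{b}_{A^{-1}}\le\norm{b}_{M^{-1}},\qquad
 \norm{By}_{A^{-1}}\lesssim\norm{y}_A\lesssim\norm{y}_H+\tau\norm{y}_V\lesssim\norm{y}_V .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Part a) is contained in Lemma~\ref{lem:stab}. For part b) let
\[
 v=\Pi u,\qquad v^n=v(t_n),\qquad \Upsilon=\tau^2\bigl(\norm{u}_{C^4(H)}+\norm{u}_{C^3(V)}\bigr)+\eta_h .
\]
The sequence $v^n$, with interface values $Rv^n$, satisfies \eqref{eq:scheme} with $F^n$ replaced by $F^n+b_1^n+b_2^n+Lg^n$, where
\[
 b_1^n=M\partial_\tau^2v^n+Lv^n-F^n,\qquad b_2^n=\tau^2B\,\partial_\tau^4v^n,\qquad g^n=\theta\tau^2\partial_\tau^2v^n .
\]
By \eqref{eq:wave} and \eqref{eq:rho},
\[
 y^\top b_1^n=\bigl((\partial_\tau^2u-\partial_t^2u-\partial_\tau^2\rho+\rho)(t_n),\,y\bigr)_H\qquad\text{for all }y\in V_h,
\]
so that $\norm{b_1^n}_{A^{-1}}\lesssim\Upsilon$. By \eqref{eq:dual},
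\begin{align*}
 \norm{b_2^n}_{A^{-1}}&\lesssim\tau^2\norm{\partial_\tau^4u(t_n)}_H+\tau^2\norm{\partial_\tau^4\rho(t_n)}_H+\tau^3\norm{\partial_\tau^4v^n}_V\\
 &\lesssim\tau^2\norm{u}_{C^4(H)}+\norm{\rho}_{C^2(H)}+\tau^2\norm{u}_{C^3(V)}\lesssim\Upsilon .
\end{align*}
Furthermore, $\norm{g^1}_L\lesssim\Upsilon$ and $\norm{g^{n+1}-g^n}_L\lesssim\tau\Upsilon$.

The starting values of the error $e^n=u^n-v^n$ are values of $q-v$. On $[-\tau,2\tau]$, Taylor's formula gives
\[
 \norm{\partial_t^j(q-v)}_V\lesssim\eta_h+\tau^{3-j}\norm{u}_{C^3(V)},\qquad j=0,1,2 .
\]
Since $\norm{Ry}_S\lesssim\norm{y}_V$, it follows that $\norm{e^0}_V+\tnorm{e}_0\lesssim\Upsilon$.

Lemma~\ref{lem:stab} now yields $\tnorm{e}_n\lesssim\Upsilon$ for $0\le n<n_T$. Summing the difference quotients, we also get $\norm{e^n}_H\lesssim\Upsilon$ for $n\le n_T$. The theorem follows by adding the projection error and the error of the central difference quotient of $u$. \qed

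\subsection{Proof of Theorem~\ref{thm:high}}
Fix $j$ and let $\sigma=\tau/j$. The matrix $A_\sigma=M+\theta\sigma^2L$ satisfies $p^{-2}A\le A_\sigma\le A$. Its Schur complement therefore satisfies $S^{-1}\le S_\sigma^{-1}\le p^2S^{-1}$. Hence \eqref{eq:condp} implies \eqref{eq:cond} for the step size $\sigma$, and Lemma~\ref{lem:stab} applies to each run.

We extend $u$ by zero to $t<0$ and by reflection to $t>T$. We write $\norm{\cdot}_{C^\nu}$ for the norm of $C^\nu((-\infty,3T];V)$. On its time grid, the $j$th run solves $\mathcal A_\sigma u_j=(M+L)^{-1}F$, where
\[
 \mathcal A_\sigma=(M+L)^{-1}\bigl(M\partial_\sigma^2+L+\theta\sigma^2L\partial_\sigma^2+\sigma^2B\partial_\sigma^4\bigr).
\]
The matrices $M$, $L$, and $B$ are positive semidefinite and $\lesssim M+L$. Their products with $(M+L)^{-1}$ are thus uniformly bounded operators in the $V$-norm. For $1\le\nu\le p$ and $v\in C^{2\nu+3}$ with values in $V_h$, Taylor expansion gives
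\begin{equation}\label{eq:taylor}
 \mathcal A_\sigma v=\sum_{l=0}^{\nu-1}\sigma^{2l}\mathcal L_lv+\sigma^{2\nu}\xi,\qquad
 \norm{\xi}_{C^1([0,T];V)}\lesssim\norm{v}_{C^{2\nu+3}} .
\end{equation}
Here $\mathcal L_0=(M+L)^{-1}(M\partial_t^2+L)$, and $\mathcal L_l$ is a differential operator in time of order $2l+2$ with constant, uniformly bounded coefficients. It does not depend on $j$, because all runs share $\theta$ and $B$.

Suppose that $\mathcal L_0v=\xi$, where $v$ and $\xi$ vanish for $t\le0$. Then
\[
 \frac12\frac{d}{dt}\bigl(\norm{\partial_tv}_M^2+\norm{v}_L^2\bigr)=\xi^\top M\partial_tv+\frac d{dt}\bigl(\xi^\top Lv\bigr)-\partial_t\xi^\top Lv .
\]
Integrating this identity, and applying it also to time derivatives, we obtain $\norm{v}_{C^\nu}\lesssim\norm{\xi}_{C^{\nu+1}}$. We define $v_0=\Pi u$ and, for $1\le i<p$,
\[
 \mathcal L_0v_i=-\sum_{l=1}^i\mathcal L_lv_{i-l},\qquad v_i(t)=0\quad\text{for }t\le0 .
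\]
These functions do not depend on $j$. Since $2l+3\le5l$ for $l\ge1$, induction gives
\begin{equation}\label{eq:vi}
 \norm{v_i}_{C^{5(p-i)}}\lesssim\norm{u}_{C^{5p}} .
\end{equation}

Let $v_\sigma=\sum_{i<p}\sigma^{2i}v_i$. We apply \eqref{eq:taylor} to $v_i$ with $\nu=p-i$, which \eqref{eq:vi} permits. By construction the terms of order $\sigma^2,\dots,\sigma^{2p-2}$ cancel. Using \eqref{eq:rho}, we obtain on $[0,T]$
\[
 (M+L)\mathcal A_\sigma v_\sigma=F+b+\sigma^{2p}(M\xi+L\xi),\qquad
 y^\top b=(\rho-\partial_t^2\rho,y)_H ,
\]
with $\norm{\xi}_{C^1([0,T];V)}\lesssim\norm{u}_{C^{5p}}$. The $v_i$ vanish for $t\le0$, so by \eqref{eq:vi} the starting values of $v_\sigma$ are $\lesssim\sigma^{2p}\norm{u}_{C^{5p}}$ in $V$ and in the norm \eqref{eq:tnorm} for the step size $\sigma$. Lemma~\ref{lem:stab} therefore shows that $e^n=u_j^n-v_\sigma(n\sigma)$ satisfies, for $0<n\sigma\le T$,
\[
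 \norm{e^n}_V+\sigma^{-1}\norm{e^n-e^{n-1}}_H\lesssim\tau^{2p}\norm{u}_{C^{5p}}+\norm{\rho}_{C^2([0,T];V)} .
\]

Finally, the $\omega_j$ are the Lagrange weights for evaluation at $0$ from the nodes $j^{-2}$. Hence $\sum_j\omega_j=1$ and $\sum_j\omega_jj^{-2i}=0$ for $1\le i<p$. It follows that $\sum_j\omega_jv_{\tau/j}=\Pi u$, which proves the bound for $\widehat u^n$. By \eqref{eq:vi}, the central difference quotient of $v_\sigma$ equals $\partial_t\Pi u$ plus terms of order $\sigma^2,\dots,\sigma^{2p-2}$ with coefficients independent of $j$, up to a remainder $\lesssim\sigma^{2p}\norm{u}_{C^{5p}}$. The weights remove these terms as well, which proves the bound for $\widehat v^n$. \qed

\subsection{Discussion of the stability condition}
Condition \eqref{eq:cond} is sharp up to a factor of two on each side. To see this, consider a single degree of freedom lying on the interface, so that $S=A$. A mode with $\delta^2u^n=-\lambda u^n$ solves \eqref{eq:scheme} with $f=0$ if
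\[
 \lambda^2-QS\,\lambda+QS\,\tau^2L/A=0 .
\]
Exponential growth is absent only if both roots lie in $[0,4]$. The ratio $\tau^2L/A$ ranges over $[0,1/\theta)$, so stability for all ratios requires $4/\theta\le QS\le4$.

The proofs of both theorems use only \eqref{eq:cond} or \eqref{eq:condp}. Any symmetric positive definite preconditioner for $S$ with condition number $\kappa$ can therefore serve, after scaling, as prediction matrix with $\theta=4\kappa$, or $\theta=4p^2\kappa$. We have not computed numerical values of $c_1$ and $c_2$. For a given problem one can fix $\eps$, take for $c_1$ and $c_2$ the extreme eigenvalues of $RPR^\top S$, and then choose $\theta$ by \eqref{eq:choice} and $\tau=\eps/\sqrt\theta$.

The method has two costs. First, $\theta$ is larger than the Crank--Nicolson value $1/4$, which increases the constant in the temporal error. Second, the prediction couples interface nodes over a distance of order $\tau$, so communication goes beyond adjacent subdomains if these are smaller than that distance. For such small subdomains this is what the finite speed of propagation demands. Our results are theoretical, and we have not compared run times with those of overlapping methods.

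\appendix
\section{Bounds used in Section~\ref{sec:prediction}}

Functions in $H^1_0(\Omega)$ are extended by zero to $\R^m$. Let $\pi_\ell$ be the $L^2$ projection onto $Y_\ell$. The first lemma is a variant of the classical multilevel norm equivalence.

\begin{lemma}\label{lem:spline}
\begin{enumerate}
\item[a)] If $|\mathbf s|<\infty$, then $s=\sum_\ell s_\ell$ lies in $H^1_0(\Omega)$ and $\norm{s}_\eps\lesssim|\mathbf s|$.
\item[b)] For $v\in H^1_0(\Omega)$ let $s_0=\pi_0v$ and $s_\ell=(\pi_\ell-\pi_{\ell-1})v$ for $\ell\ge1$. Then $v=\sum_\ell s_\ell$, $\norm{s_0}\le\norm{v}$, and $\sum_{\ell\ge1}4^\ell\norm{s_\ell}^2\lesssim\eps^2\norm{\nabla v}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Clearly $\norm{s}\le\sum_\ell\norm{s_\ell}\lesssim|\mathbf s|$. For $\ell\le\ell'$, integration by parts and the inverse inequality on the Cartesian grid give
\[
 \eps^2\Bigl|\int\nabla s_\ell\cdot\nabla s_{\ell'}\Bigr|\le\eps^2\norm{\Delta s_\ell}\,\norm{s_{\ell'}}
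 \lesssim2^{\ell-\ell'}\bigl(2^\ell\norm{s_\ell}\bigr)\bigl(2^{\ell'}\norm{s_{\ell'}}\bigr).
\]
Summing over $\ell$ and $\ell'$ proves the claim.

b) Since the spaces are nested, $\norm{s_\ell}\le\norm{v-\pi_{\ell-1}v}$. It thus suffices to show that
\begin{equation}\label{eq:jackson}
 \sum_{\ell\ge0}\eps_\ell^{-2}\norm{v-\pi_\ell v}^2\lesssim\norm{\nabla v}^2 .
\end{equation}
Let $I_\ell v=\sum_\beta v_\beta\beta$, where $\beta$ runs over all B-splines of the grid $\eps_\ell\mathbb Z^m$ and $v_\beta$ is the mean of $v$ over the support of $\beta$. This operator is local, is bounded in $L^2(\R^m)$, and reproduces affine functions. Hence $\norm{g-I_\ell g}\lesssim\min\{\norm{g},\eps_\ell^2\norm{\nabla^2g}\}$ for $g\in H^2(\R^m)$. Splitting the Fourier transform $\widehat v$ at $|\xi|=1/\eps_\ell$, we get
\[
 \norm{v-I_\ell v}^2\lesssim\int_{\R^m}\min\{1,\eps_\ell^4|\xi|^4\}\,|\widehat v(\xi)|^2\,d\xi .
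\]
Let $d=\dist(\cdot,\partial\Omega)$. If $\beta\notin\mathcal B_\ell$, then $d\le3\sqrt m\,\eps_\ell$ on the part of its support in $\Omega$. Dropping these terms from $I_\ell v$ gives an element of $Y_\ell$, so that
\[
 \norm{v-\pi_\ell v}^2\lesssim\norm{v-I_\ell v}^2+\int_{\{d\le3\sqrt m\,\eps_\ell\}}|v|^2 .
\]
We multiply by $\eps_\ell^{-2}$ and sum the geometric series under the integrals. This bounds the left-hand side of \eqref{eq:jackson} by a multiple of $\norm{\nabla v}^2+\norm{v/d}^2$. Hardy's inequality $\norm{v/d}\lesssim\norm{\nabla v}$ on Lipschitz domains \cite[Section~1.4.4]{Gri85} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pointwise}
If $|\mathbf s|<\infty$, there is a function $\Phi$ with $\norm{\Phi}\lesssim|\mathbf s|$ such that \eqref{eq:pointwise} holds for all nodes.
\end{lemma}

\begin{proof}
Let $\gamma_\ell(x)$ be the essential supremum of $|s_\ell|+\eps_\ell^2|\nabla^2s_\ell|$ on the ball of radius $2\eps_\ell$ around $x$. Inverse estimates on the grid cubes give $\norm{\gamma_\ell}\lesssim\norm{s_\ell}$. Hence $\gamma=(\sum_\ell4^\ell\gamma_\ell^2)^{1/2}$ satisfies
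\[
 \norm{\gamma}\lesssim|\mathbf s|,\qquad \gamma_\ell\le(\eps_\ell/\eps)\,\gamma .
\]
If $h_j>\eps$, then $(J\mathbf s)(x_j)=0$ and $|s(x)|\le2\gamma(x)$.

Now let $h_j\le\eps$. We denote by $\langle\cdot\rangle$ the mean over the ball of radius $h_j$ around $x_j$, and by $\mathcal M$ the Hardy--Littlewood maximal operator. For $x$ in this ball,
\[
 (J\mathbf s)(x_j)-s(x)=\sum_{\eps_\ell\ge h_j}\bigl(s_\ell(x_j)-\langle s_\ell\rangle\bigr)-\sum_{\eps_\ell<h_j}\langle s_\ell\rangle+\bigl(\langle s\rangle-s(x)\bigr).
\]
The mean of an affine function is its value at the center. The terms of the first sum are therefore
\[
 \lesssim h_j^2\eps_\ell^{-2}\gamma_\ell(x)\le h_j^2(\eps_\ell\eps)^{-1}\gamma(x),
\]
and this sum is $\lesssim(h_j/\eps)\gamma(x)$. The terms of the second sum are bounded by $(\eps_\ell/\eps)\langle\gamma\rangle$, so it is $\lesssim(h_j/\eps)\mathcal M\gamma(x)$. By \cite[Lemma~7.16]{GT01}, the last term is bounded for a.e.\ $x$ by a multiple of
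\[
 \int_{|y-x_j|\le h_j}\frac{|\nabla s(y)|}{|x-y|^{m-1}}\,dy\lesssim h_j\,\mathcal M|\nabla s|(x).
\]
We take for $\Phi$ a multiple of $\gamma+\mathcal M\gamma+\eps\mathcal M|\nabla s|$. Its norm is bounded as claimed, by the $L^2$ boundedness of $\mathcal M$ and Lemma~\ref{lem:spline}\,a).
\end{proof}

\begin{lemma}\label{lem:gradient}
In case {\rm(M)}, for every $\varphi\in V_h^1$ there are $y'\in V_h$, $\zeta'\in(V_h^1)^3$, and $\varphi'\in V_h^1$ with $\nabla\varphi=y'+\Theta\zeta'+\nabla\varphi'$ and
\[
 \norm{(1+\eps/h)y'}+\norm{\zeta'}_\eps+\eps^{-1}\norm{\varphi'}_\eps\lesssim\norm{\nabla\varphi}.
\]
\end{lemma}

\begin{proof}
Let $s_\ell$ be the components of $\varphi$ from Lemma~\ref{lem:spline}\,b), and put $g=s_0$. Part a) of that lemma, applied to $(0,s_1,s_2,\dots)$, gives $\norm{\varphi-g}_\eps\lesssim\eps\norm{\nabla\varphi}$. Let $\gamma(x)$ be the essential supremum of $|\nabla g|+\eps|\nabla^2g|$ on the ball of radius $\eps$ around $x$. Then $\norm{\gamma}\lesssim\norm{\nabla g}\lesssim\norm{\nabla\varphi}$, and so
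\[
 \Phi=\eps^{-1}|\varphi-g|+|\nabla\varphi|+\gamma\qquad\text{satisfies}\qquad\norm{\Phi}\lesssim\norm{\nabla\varphi}.
\]
Call a vertex $x_j$ fine if $h_j\le\eps$. At fine vertices we set $\varphi'=\varphi-g$ and $\zeta'=\nabla g$, and at all other vertices we set both to zero. Both functions vanish on $\partial\Omega$, since $g$ and $\nabla g$ do. We define $y'=\nabla\varphi-\nabla\varphi'-\Theta\zeta'$.

For every element $K$, every vertex $x_j$ of $K$, and a.e.\ $x\in K$ we have
\begin{equation}\label{eq:nodal}
 |\varphi'(x_j)|\le\eps\Phi(x),\qquad|\zeta'(x_j)|\le\Phi(x).
\end{equation}
Indeed, $h_K\le\eps$ if $x_j$ is fine, and otherwise both values vanish. We claim that, on $K$,
\[
 \eps^{-1}|\varphi'|+|\nabla\varphi'|+|\zeta'|+\eps|\nabla\zeta'|+(1+\eps/h_K)|y'|\lesssim\Phi .
\]
If some vertex of $K$ is not fine, then $h_K\gtrsim\eps$, and the claim follows from \eqref{eq:nodal}. Otherwise, with the linear interpolation $I_h$ on $K$,
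\[
 \varphi'=\varphi-I_hg,\qquad\zeta'=I_h\nabla g,\qquad y'=\Theta(\nabla g-I_h\nabla g),
\]
because the edge interpolation satisfies $\Theta\nabla g=\nabla I_hg$. Hence $|\nabla\varphi'|\lesssim|\nabla\varphi|+\gamma$, $\eps|\nabla\zeta'|\lesssim\gamma$, and $|y'|\lesssim(h_K/\eps)\gamma$. Together with \eqref{eq:nodal} this proves the claim. Taking $L^2$ norms proves the lemma.
\end{proof}

\end{document}
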